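\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Pd}{\mathcal P_d}
\newcommand{\Id}{\mathcal I_d}
\newcommand{\Rd}{\mathcal R_d}
\newcommand{\Hc}{\mathcal H}
\newcommand{\reg}{\mathrm{reg}}

\title{Varieties of arbitrary dimension and the Nevanlinna-Pick problem on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{S1}, Scheinker realized each 1-dimensional inner variety as the set of uniqueness of a Nevanlinna-Pick problem on $\D^n$ and asked what happens in higher dimensions. We realize every algebraic variety, of any dimension, whose part in $\D^n$ obeys the maximum principle with respect to its part in $\T^n$. The problems we construct are Lipschitz stable, and the number of nodes grows at the optimal rate in the degree of the data. For hypersurfaces we prove the converse, and so determine all algebraic hypersurfaces that are sets of uniqueness of stable problems.
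\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $\Sc$ denote the analytic functions on $\D^n$ of modulus at most 1. A Nevanlinna-Pick problem consists of a finite set of nodes $\Lambda\subset\D^n$ and a target value in $\D$ at each node. A solution is a function in $\Sc$ that takes these values. A solvable problem is \textbf{extremal} if all of its solutions have norm 1. Its \textbf{set of uniqueness} $U$ consists of the points of $\D^n$ at which any two solutions coincide. We are concerned with which algebraic sets occur as $U$.

\begin{example}\label{first}
Let $V=\{z\in\C^3:z_3=z_1z_2\}$. By \cite{S2}, the values of $z_1z_2$ on a suitable finite subset of $\D^2$ single it out in the Schur class of $\D^2$. Lift this subset to $V$ and keep the same targets. All solutions of the new problem agree on $V\cap\D^3$. Both $z_3$ and $z_1z_2$ are solutions, so $U=V\cap\D^3$. Notice that $V$ passes through $(1,0,0)$, a boundary point of $\D^3$ that is not on $\T^3$.
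\end{example}

On the bidisc, Agler and McCarthy \cite{AM} found a distinguished variety inside the set of uniqueness of every extremal problem, and further restrictions on $U$ were obtained in \cite{AMS}. Problems with $U=\D^n$ are constructed in \cite{S2,S3}. In three or more variables, the sets of uniqueness of three point problems were studied by Kosi\'nski \cite{K} and Maciaszek \cite{Ma}. Kosi\'nski and McCarthy \cite{KM} recently showed that for nondegenerate, strictly 3-dimensional three point problems they are, up to automorphism, exactly the products of a polydisc with a so-called weak Roman surface.

The closest earlier work is \cite{S1}. There an algebraic set is called \textbf{inner} if each of its irreducible components meets $\D^n$ and meets $\partial(\D^n)$ only in $\T^n$.

\begin{theorem}[Scheinker, {\cite[Theorem 1.3]{S1}}]\label{curves}
If $V\subset\C^n$ is inner and has dimension 1, then $V\cap\D^n$ is the set of uniqueness of an extremal problem.
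\end{theorem}

Scheinker asked whether the restriction on the dimension can be removed, and gave a partial answer for images of $\D^k$ under maps with regular rational inner components. The question requires a change of definition, because an inner variety in the literal sense has dimension at most 1 \cite{Pal}. (Otherwise a slice $\{z_1=c\}$ would cut out a compact analytic subset of $\D^n$ of positive dimension.) What inner curves, Scheinker's higher dimensional examples and Example \ref{first} have in common is a maximum principle, and we take this as the definition.

Throughout, a \textbf{variety} is a non-empty algebraic subset of $\C^n$ whose irreducible components all have positive dimension and meet $\D^n$. We write $\|p\|_E$ for the supremum of $|p|$ on $E$, with $\|p\|_\emptyset=0$, and $Z_p$ for the zero set of $p$.

\begin{definition}\label{shilov}
A variety $V$ is \textbf{Shilov inner} if $|p(z)|\le\|p\|_{V\cap\T^n}$ for every polynomial $p$ and every $z\in V\cap\D^n$. A problem with nodes $\Lambda$ and a solution $G_0$ is \textbf{stable} if for each $z\in U$ there is a constant $C_z$ such that
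\[
|G(z)-G_0(z)|\le C_z\|G-G_0\|_\Lambda\qquad\text{for all }G\in\Sc .
\]
\end{definition}

Stability does not depend on the choice of $G_0$. Our first result answers Scheinker's question. The variety may be singular, reducible and of mixed dimension, and no parametrization of it is assumed.

\begin{theorem}\label{main}
If $V\subset\C^n$ is a Shilov inner variety, then $V\cap\D^n$ is the set of uniqueness of a stable extremal problem. If $V$ is the common zero set of polynomials of degree at most $d_i$ in $z_i$, where $d=(d_1,\dots,d_n)\neq0$, then the targets may be the values of any regular rational inner function of $n$-degree $d$, for instance $z^d$.
\end{theorem}

Our second result shows that in codimension one there are no other stable examples, whatever the data.

\begin{theorem}\label{hyper}
Let $n\ge2$ and let $V=Z_p$ be a variety, with $p$ non-constant and square-free. The following are equivalent.\\
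\textbf{a.} $V\cap\D^n$ is the set of uniqueness of a stable problem.\\
\textbf{b.} Whenever $n-1$ of the variables are given unimodular values, the resulting polynomial in the remaining variable either is identically zero or has no zeros in $\D$.\\
\textbf{c.} $V$ is Shilov inner.
\end{theorem}

We prove Theorem \ref{main} in section 6 and Theorem \ref{hyper} in section 7. Both rest on Theorems \ref{order}, \ref{nodes} and \ref{equiv}, which we describe next.

\subsection{Theorem \ref{order}}

Theorem \ref{order} limits the order of contact, along $V$, between a rational inner function and any other function in $\Sc$. It takes over the role of the finite rank Pick matrices in \cite{S1}.

Let $\Pd$ be the space of polynomials of degree at most $d_i$ in $z_i$. For $q\in\Pd$ put $\widetilde q(z)=z^d\,\overline{q(1/\bar z)}$. Let $\Id$ be the set of quotients $\widetilde q/q$ where $q\in\Pd$ has no zeros in $\D^n$, and let $\Rd$ be the subset for which $q$ has no zeros in $\overline{\D^n}$. By Rudin's theorem \cite[Theorem 5.2.5]{R}, $\Id$ consists of the rational inner functions of $n$-degree at most $d$, and $\Rd$ consists of the regular ones of $n$-degree $d$. (Lower degrees arise in $\Id$ when $q$ has factors $1+z_i$.)

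For $L\subset\{1,\dots,n\}$ write $z_L=(z_i)_{i\in L}\in\C^L$. If $V$ is irreducible of dimension $k$ and $|L|=k$, let $m_L\geq0$ be the number of points of $V$ over a generic value of $z_L$. We define the \textbf{degree of $d$ on $V$} by
\[
\deg_V(d)=\sum_{|L|=k}m_L\sum_{j\in L}d_j .
\]
For curves this is the degree used in \cite{AM,S1}.

\begin{theorem}\label{order}
Let $V$ be an irreducible Shilov inner variety and let $x\in\D^n$ be a smooth point of $V$. If $F\in\Id$ and $G\in\Sc$, then the restriction of $F-G$ to $V$ either vanishes identically near $x$ or vanishes at $x$ to order at most $\deg_V(d)$.
\end{theorem}

The bound is attained for $V=\C^n$, $F=z^d$, $G=0$ and $x=0$.

\subsection{Theorem \ref{nodes}}

Theorem \ref{nodes} supplies the nodes. Let $V_\reg$ be the set of smooth points of $V$. The semialgebraic set $V_\reg\cap\D^n$ has finitely many connected components.

\begin{theorem}\label{nodes}
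Let $V$ be an irreducible Shilov inner variety of dimension $k$, and let $s$ be the number of components of $V_\reg\cap\D^n$. For each $d$ there is a set $\Lambda\subset V\cap\D^n$ of
\[
s\binom{\deg_V(d)+k}{k}
\]
points with the following property: for each compact $K\subset V\cap\D^n$ there is a constant $C_K$ such that
\begin{equation}\label{estimate}
\|F-G\|_K\le C_K\|F-G\|_\Lambda\qquad\text{for all }F\in\Id,\ G\in\Sc .
\end{equation}
Conversely, if $m_L>0$, then a set of nodes on which even one $F\in\Rd$ gives a problem with $V\cap\D^n\subset U$ has at least $\prod_{i\in L}(d_i+1)$ points.
\end{theorem}

For $d=(t,\dots,t)$ the least possible number of nodes is therefore comparable to $t^k$. For $V=\C^n$, the estimate \eqref{estimate} is a stable form of the uniqueness theorem in \cite{S2}.

\subsection{Theorem \ref{equiv}}

Theorem \ref{equiv} gives a geometric test for Definition \ref{shilov} and a converse to Theorem \ref{main} in every codimension. Let $V$ be an irreducible variety. A point $\zeta$ in the closure of $V\cap\D^n$ is a \textbf{vertex} of $V$ if there is a set $L$ such that $\zeta_L\in\T^L$ and $\zeta$ is an isolated point of $\{z\in V:z_L=\zeta_L\}$. The vertices of a curve are the points where it leaves $\D^n$.

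\begin{theorem}\label{equiv}
For a variety $V\subset\C^n$ the following are equivalent.\\
\textbf{i.} $V$ is Shilov inner.\\
\textbf{ii.} Every vertex of every irreducible component of $V$ lies on $\T^n$.\\
\textbf{iii.} For each $d$ there is a finite set $\Lambda\subset V\cap\D^n$ such that an estimate \eqref{estimate} holds for each compact $K\subset V\cap\D^n$.\\
\textbf{iv.} $V\cap\D^n$ is the set of uniqueness of a stable problem, one of whose solutions is continuous on $\overline{\D^n}$ and has modulus less than 1 on $\T^n\setminus V$.
\end{theorem}

Two matters are left open. We do not know whether the last clause of \textbf{iv} can be dropped in codimension two or more. We also do not classify the algebraic sets of uniqueness of unstable problems. Section 8 shows that these need not be Shilov inner.

\subsection{Organization of the Paper}

In section 2 we count the zeros of $F-G$ on curves in $V$ that lie close to the boundary of $\D^n$. In section 3 we convert this count into a bound for the mass of the whole zero divisor. Sections 4 and 5 contain the proofs of Theorems \ref{order} and \ref{nodes}, section 6 those of Theorems \ref{main} and \ref{equiv}, and section 7 that of Theorem \ref{hyper}. In section 8 we work out two examples.

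\section{Slices of $V$}

We begin with the implication \textbf{i} $\Rightarrow$ \textbf{ii} of Theorem \ref{equiv}.

\begin{lemma}\label{vertex}
If $V$ is Shilov inner, then every vertex of an irreducible component $V_1$ of $V$ lies on $\T^n$.
\end{lemma}

\begin{proof}
Let $X=V_1\cap\T^n$. Choose a polynomial $g$ that vanishes on the other components of $V$ but not on all of $V_1$. Applying Definition \ref{shilov} to $gp^\nu$ and taking $\nu$th roots gives $|p(z)|\le\|p\|_X$ at each $z\in V_1\cap\D^n$ with $g(z)\neq0$. By continuity this holds on the closure of $V_1\cap\D^n$.

Suppose that $\zeta\notin\T^n$ is a vertex of $V_1$, with index set $L$. There is a polynomial $b$ that equals 1 at $\zeta$ and vanishes on the rest of $\{z\in V_1:z_L=\zeta_L\}$. The polynomials
\[
p_\nu=b\prod_{i\in L}\Big(\frac{1+\bar\zeta_iz_i}{2}\Big)^\nu
\]
equal 1 at $\zeta$. On $X$ their moduli decrease to 0 pointwise, hence uniformly. This is a contradiction.
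\end{proof}

From here through section 5, \emph{$V$ is an irreducible variety of dimension $k$ whose vertices lie on $\T^n$}, and $\delta=\deg_V(d)$. No other property of $V$ will be used.

For an algebraic set $D$ and $a\in\C^I$, let
\[
n_I(a)=\#\{z\in D\cap\D^n:z_I=a\}.
\]
When $I=\emptyset$, the sets $\C^I$, $\D^I$ and $\T^I$ all consist of one point. The next lemma is the Rouch\'e count for distinguished varieties (compare \cite[Theorem 2.8]{AM}), carried out on slices that are only approximately distinguished.

\begin{lemma}\label{slices}
Let $F=\widetilde q/q\in\Rd$ and let $P$ be a polynomial with $\|P\|_\infty<1$. Suppose that $f=\widetilde q-qP$ does not vanish identically on $V$, and let $D=V\cap Z_f$. For each $I$ with $|I|=k-1$ there is a proper algebraic subset $B\subset\C^I$ such that $n_I$ is bounded off $B$ and each $\tau\in\T^I\setminus B$ has a neighborhood on which
\[
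n_I(a)\le\sum_{j\notin I}m_{I\cup\{j\}}\,d_j .
\]
\end{lemma}

\begin{proof}
Let $V_a=\{z\in V:z_I=a\}$. Each irreducible component of $V_a$ has dimension at least 1. We choose $B$ so that the following hold for $a\notin B$ and $j\notin I$.

\smallskip\noindent
\textbf{1:} The set $D\cap V_a$ is finite, with cardinality bounded independently of $a$. This can be arranged because $\dim D\le k-1$.

\smallskip\noindent
\textbf{2:} If $m_{I\cup\{j\}}=0$, then $z_j$ takes finitely many values on $V_a$. Indeed, some non-zero polynomial in $(z_I,z_j)$ vanishes on $V$.

\smallskip\noindent
\textbf{3:} If $m_{I\cup\{j\}}>0$, then each component of $V_a$ is a curve on which $z_j$ is non-constant, and $z_j$ takes all but finitely many values exactly $m_{I\cup\{j\}}$ times on $V_a$. Indeed, $z\mapsto(z_I,z_j)$ is an unbranched covering of that degree over the complement of a hypersurface. The part of $V$ over the hypersurface has dimension at most $k-1$, so it meets a generic $V_a$ in a finite set.

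\smallskip
In particular, $V_a$ is empty or is a curve when $a\notin B$. For $a\in\D^I\setminus B$ and a component of $V_a$, let $R$ be the compact Riemann surface that desingularizes it. Let $O\subset R$ be the open set on which all the coordinates have modulus less than 1. We may ignore the components for which $O$ is empty. For the others, $\partial O$ is non-empty, and $F$ and $P$ are analytic near $\overline O$. Each point of $\partial O$ lies over a point $\zeta$ in the closure of $V\cap\D^n$ with $|\zeta_j|=1$, for some $j$ such that $z_j$ is non-constant on $R$. By \textbf{2}, $m_{I\cup\{j\}}>0$ for this $j$.

Fix $\tau\in\T^I\setminus B$. We claim that $|P|<|F|$ on every $\partial O$ once $a$ is close enough to $\tau$. If not, passing to a limit gives an index $j$ with $m_{I\cup\{j\}}>0$ and a point $\zeta$ in the closure of $V\cap\D^n$ such that
\[
\zeta_I=\tau,\qquad|\zeta_j|=1,\qquad|P(\zeta)|\ge|F(\zeta)|.
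\]
By \textbf{3}, only finitely many points of $V_\tau$ have $z_j=\zeta_j$. Thus $\zeta$ is a vertex, so $\zeta\in\T^n$ and $|F(\zeta)|=1>|P(\zeta)|$. This proves the claim.

For such $a$, none of the functions $F-tP$, $0\le t\le1$, vanishes on $\partial O$. Hence $F-P$ has as many zeros in $O$ as $F$ does, that is, as many as $\widetilde q$ does. Let $e_j$ be the degree of $z_j$ on $R$, with $e_j=0$ for a constant. On $R$ the function $\widetilde q$ has at most $\sum_{j\notin I}d_je_j$ poles, and therefore at most that many zeros. By \textbf{2} and \textbf{3}, the sum of $e_j$ over all components of $V_a$ is $m_{I\cup\{j\}}$. Adding over the components completes the proof.
\end{proof}

\section{The mass of a zero divisor}

Write $dd^c=\frac i\pi\partial\bar\partial$ and let $[D]$ be the current of integration over $D$. If $S$ is a closed positive current of bidimension $(\ell,\ell)$ and $\psi$ is a continuous real-valued plurisubharmonic function, then $S\wedge(dd^c\psi)^\ell$ is a positive measure. We use the following standard properties.

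\begin{theorem}[Bedford and Taylor \cite{BT}; Demailly {\cite[Chapter III]{D}}]\label{BT}
\ \\
\textbf{i.} The measure $S\wedge(dd^c\psi)^\ell$ is weakly continuous under weak convergence of $S$ and locally uniform convergence of $\psi$.\\
\textbf{ii.} If $\psi_1=\psi_2$ outside a compact set $K$, then the two corresponding measures give the same mass to $K$.\\
\textbf{iii.} If $D$ has pure dimension $\ell$, then $[D]\wedge(dd^c\psi)^\ell$ gives no mass to analytic sets of dimension less than $\ell$.\\
\textbf{iv.} On $\C^\ell$, the measure $\big(dd^c\max(0,\log|z_1|,\dots,\log|z_\ell|)\big)^\ell$ is normalized Haar measure on $\T^\ell$.
\end{theorem}

For singular $D$, part \textbf{iii} follows from the smooth case by pulling back to a resolution.

Let $u(z)=\max_i\log|z_i|$. Call a continuous real-valued plurisubharmonic function $\psi$ on $\C^n$ \textbf{admissible} if $\psi=u$ outside a compact subset of $\D^n$. For $r\in(0,1)^n$, let $\Delta_r$ be the closed polydisc with radii $r_i$ and let $\psi_r(z)=\psi(z_1/r_1,\dots,z_n/r_n)$. We write $d\tau$ for normalized Haar measure.

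\begin{lemma}\label{faces}
Let $D\subset\C^n$ be an algebraic set of pure dimension $\ell$ and let $\psi$ be admissible. For almost every $r\in(0,1)^n$,
\[
\int_{\Delta_r}[D]\wedge(dd^c\psi_r)^\ell\ \le\ \sum_{|I|=\ell}\int_{\T^I}n_I(r_I\tau)\,d\tau .
\]
\end{lemma}

\begin{proof}
Let $v=\max(0,u_r)$ and $\mu=[D]\wedge(dd^cv)^\ell$. Since $v=\psi_r$ outside $\Delta_r$, the left side equals $\mu(\Delta_r)$. Partition $\Delta_r$ into the faces
\[
\Gamma_I=\{z:|z_i|=r_i\text{ for }i\in I,\ |z_j|<r_j\text{ for }j\notin I\}.
\]
In a neighborhood of $\Gamma_I$, the function $v$ is the maximum of 0 and the functions $\log|z_i/r_i|$, $i\in I$. In particular it depends only on $z_I$ there.

If $|I|<\ell$, it follows that $\mu(\Gamma_I)=0$.

If $|I|=\ell$, remove from $D$ an algebraic subset of smaller dimension, which is $\mu$-null. We can do this so that what remains is smooth and, on each of its components, $z\mapsto z_I$ is either a local biholomorphism or of rank less than $\ell$ everywhere. Near $\Gamma_I$, the measure $\mu$ vanishes on components of the second kind. On those of the first kind it is locally the pull-back of Haar measure on $r_I\T^I$. As $\Gamma_I\subset\D^n$, we get $\mu(\Gamma_I)\le\int n_I(r_I\tau)\,d\tau$.

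If $|I|>\ell$, consider the semialgebraic map $z\mapsto(|z_i|)_{i\in I}$ on $D$. For almost every $r$, its fiber over $r_I$ has real dimension at most $2\ell-|I|<\ell$. A semialgebraic set of real dimension less than $\ell$ lies in a real algebraic set of the same dimension, and hence in a complex algebraic set of complex dimension less than $\ell$. (See \cite[Sections 2.8 and 9.3]{BCR} for these facts.) Therefore $\mu(\Gamma_I)=0$.
\end{proof}

Fix a connected component $M$ of $V_\reg\cap\D^n$. Let $\Hc$ be the closure, under locally uniform convergence on $M$, of the set of functions
\begin{equation}\label{cone}
c(F-G)|_M,\qquad c\ge0,\ F\in\Id,\ G\in\Sc .
\end{equation}

\begin{theorem}\label{mass}
If $h\in\Hc$ is not identically zero and $\psi$ is admissible, then
\[
\int_Mdd^c\log|h|\wedge(dd^c\psi)^{k-1}\le\delta .
\]
\end{theorem}

\begin{proof}
First let $h=F-P$, where $F\in\Rd$, $P$ is a polynomial with $\|P\|_\infty<1$, and 0 is a regular value of $h$ on $M$. Let $D$ be as in Lemma \ref{slices}. It is empty or of pure dimension $k-1$, and $dd^c\log|h|=[D]$ on $M$.

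Apply Lemma \ref{faces} along a sequence $r\to(1,\dots,1)$. Since $\psi_r\to\psi$ locally uniformly, the lower limit of the left sides is at least $\int_{\D^n}[D]\wedge(dd^c\psi)^{k-1}$. A proper algebraic subset of $\C^I$ meets each torus $r_I\T^I$, and $\T^I$ itself, in a null set. Hence Lemma \ref{slices} and Fatou's lemma for uniformly bounded functions show that the upper limit of the right sides is at most
\[
\sum_{|I|=k-1}\ \sum_{j\notin I}m_{I\cup\{j\}}\,d_j=\delta .
\]

Now let $h$ be arbitrary. Replacing $q(z)$ by $q(tz)$, $t<1$, shows that $\Rd$ is dense in $\Id$. Polynomials of norm less than 1 are dense in $\Sc$. By Sard's theorem, adding an arbitrarily small constant to $P$ makes 0 a regular value of $F-P$. Thus $h$ is a locally uniform limit of positive multiples $h_\nu$ of functions of the kind already treated. Since $M$ is connected and $h\not\equiv0$, we have $\log|h_\nu|\to\log|h|$ in $L^1_{\mathrm{loc}}(M)$. The inequality passes to the limit by Theorem \ref{BT}.\textbf{i}.
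\end{proof}

\section{Proof of Theorem \ref{order}}

Theorem \ref{order} follows from Lemma \ref{vertex} and the first part of the next lemma.

\begin{lemma}\label{zeros}
Let $h\in\Hc$ be not identically zero.\\
\textbf{i.} At each $x\in M$, the function $h$ vanishes to order at most $\delta$.\\
\textbf{ii.} The $(2k-2)$-dimensional volume of the zero set of $h$ in a compact subset of $M$ has a bound that does not depend on $h$.
\end{lemma}

\begin{proof}
Let $S=dd^c\log|h|$. A coordinatewise M\"obius automorphism of $\D^n$ extends to an automorphism of $(\C\mathbb P^1)^n$. It carries $V$ to a variety with the same numbers $m_L$ and corresponding vertices, and it preserves $\Id$ and $\Sc$. So in part \textbf{i} we may assume that $x=0$.

Choose $t<t'<0$ with $V\cap\{u\le t'\}\subset M$. The function $\psi=\max(u,t)$ is admissible. By Stokes' theorem,
\[
\int_{M\cap\{u<t'\}}S\wedge(dd^c\psi)^{k-1}=\int_{M\cap\{u<t'\}}S\wedge(dd^cu)^{k-1},
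\]
and the right side is at least the generalized Lelong number of $S$ with weight $u$ \cite[III.5]{D}. In local coordinates $w$ on $M$ centered at 0 we have $u=\log|w|+O(1)$. Weights that differ by a bounded function give the same Lelong number \cite[Theorem III.7.1]{D}. So this number is the ordinary Lelong number of $S$ at 0, which is the order of vanishing of $h$. Theorem \ref{mass} now gives \textbf{i}.

For \textbf{ii}, let $\psi=\max\big(u,\epsilon(|z|^2-2n)\big)$ on $\D^n$, extended by $u$ elsewhere. This function is admissible, since it equals $u$ where $u>-n\epsilon$. It equals $\epsilon(|z|^2-2n)$ on $\{u<-2n\epsilon\}$, and this set contains any given compact subset of $M$ when $\epsilon$ is small. Theorem \ref{mass} bounds the mass of $S\wedge(dd^c|z|^2)^{k-1}$ there by $\epsilon^{1-k}\delta$.
\end{proof}

\section{Proof of Theorem \ref{nodes}}

We need two standard facts.

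The first is Bishop's theorem \cite{B}. If analytic hypersurfaces $A_\nu$ in a complex manifold have locally uniformly bounded volume, then there are a subsequence and a hypersurface $A$, possibly empty, such that each compact set disjoint from $A$ is eventually disjoint from $A_\nu$.

The second is a form of the maximum principle. Let $W$ be an analytic set of pure dimension $k\geq1$ and let $A\subset W$ be an analytic subset of smaller dimension. For each compact $K\subset W$ there is a compact $K'\subset W\setminus A$ such that
\begin{equation}\label{maxp}
\|h\|_K\le\|h\|_{K'}\qquad\text{for all $h$ analytic on $W$.}
\end{equation}
To see this, represent $W$ locally as a finite branched cover $\pi$ of a ball in $\C^k$. The function $y\mapsto\max_{\pi^{-1}(y)}|h|$ is plurisubharmonic, and we apply the maximum principle to it on a family of parallel discs whose boundaries miss $\pi(A)$.

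Fix a closed coordinate ball $K_0\subset M$. The next lemma is a Harnack inequality for $\Hc$. Its proof follows Montel's method for families of bounded valence.

\begin{lemma}\label{harnack}
For each compact $K\subset M$ there is a constant $C$ such that $\|h\|_K\le C\|h\|_{K_0}$ for all $h\in\Hc$. Consequently $\Hc_1=\{h\in\Hc:\|h\|_{K_0}=1\}$ is compact.
\end{lemma}

\begin{proof}
We begin with two observations.

\smallskip\noindent
\textbf{1:} The set $\Id$ is compact. Normalize $q$ so that $|q(0)|=1$. For $\zeta\in\T^n$ the polynomial $\lambda\mapsto q(\lambda\zeta)$ has no zeros in $\D$, so $|q(\zeta)|\le2^{d_1+\dots+d_n}$. By Hurwitz's theorem, limits of such $q$ have no zeros in $\D^n$.

\smallskip\noindent
\textbf{2:} If $F\in\Id$ and $\|G\|_\infty<1$, then $F-G\not\equiv0$ on $M$. Otherwise take $x\in M$ and a coordinate $z_j$ that is non-constant on $M$. For small $\epsilon>0$ the function $G_1=G-\epsilon(z_j-x_j)^{\delta+1}$ is in $\Sc$, and $F-G_1$ violates Lemma \ref{zeros}.\textbf{i}.

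\smallskip
It suffices to prove the inequality for the functions \eqref{cone}. By homogeneity, we need only show that a sequence $h_\nu=c_\nu(F_\nu-G_\nu)$ with $\|h_\nu\|_{K_0}\le1$ has a subsequence that is locally bounded on $M$. By \textbf{1} we may assume that $F_\nu\to F\in\Id$, and by \textbf{2} we have $F\not\equiv0$ on $M$. For $j=1,2$ the functions
\[
h_\nu+jF_\nu=(c_\nu+j)\Big(F_\nu-\frac{c_\nu}{c_\nu+j}\,G_\nu\Big)
\]
belong to $\Hc$, and by \textbf{2} they are not identically zero.

Apply Lemma \ref{zeros}.\textbf{ii} and Bishop's theorem to their zero sets and pass to a subsequence. We obtain a proper analytic subset $A\subset M$, which we enlarge to contain the zeros of $F$, with the following property. On each relatively compact open subset of $M\setminus A$, the quotient $h_\nu/F_\nu$ is eventually analytic and omits the values $-1$ and $-2$.

The set $M\setminus A$ is connected, and the quotients are eventually bounded at any fixed point of $K_0\setminus A$. Schottky's theorem, applied on discs in a chain of coordinate balls, shows that they are eventually bounded on each compact subset of $M\setminus A$. Hence $h_\nu$ is locally bounded on $M\setminus A$, and by \eqref{maxp} it is locally bounded on $M$.
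\end{proof}

Choose local coordinates $w\in\C^k$ centered at a point of $M$. For small $\epsilon>0$ let
\[
\Lambda_\epsilon=\{w=\epsilon\alpha:\ \alpha\in\mathbb Z_{\ge0}^k,\ |\alpha|\le\delta\},
\]
a set of $\binom{\delta+k}{k}$ points. We claim that when $\epsilon$ is small enough, no member of $\Hc_1$ vanishes on $\Lambda_\epsilon$.

Otherwise there are $\epsilon_\nu\to0$ and $h_\nu\in\Hc_1$ with $h_\nu=0$ on $\Lambda_{\epsilon_\nu}$. By Lemma \ref{harnack} we may assume that $h_\nu\to h\in\Hc_1$. For $|\alpha|\le\delta$, the forward difference quotient of $h_\nu$ at 0 of order $\alpha$ and step $\epsilon_\nu$ involves only points of $\Lambda_{\epsilon_\nu}$, so it is zero. It converges to $\partial^\alpha h(0)$. Thus $h$ vanishes to order greater than $\delta$, contrary to Lemma \ref{zeros}.\textbf{i}.

Fix such an $\epsilon$. By compactness, $\|h\|_{\Lambda_\epsilon}$ has a positive minimum on $\Hc_1$. Together with Lemma \ref{harnack}, this gives \eqref{estimate} for compact $K\subset M$, with $\Lambda_\epsilon$ in place of $\Lambda$. Let $\Lambda$ be the union of the sets obtained from the $s$ components $M$. Then \eqref{estimate} holds for compact subsets of $V_\reg\cap\D^n$, and by \eqref{maxp} it holds for all compact subsets of $V\cap\D^n$.

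The lower bound comes from a variant of the perturbations in \cite[Section 5]{S1}.

\begin{lemma}\label{perturb}
Let $F=\widetilde q/q\in\Rd$ and $p\in\Pd$, and choose $\epsilon>0$ with $\epsilon|p|^2\le|q|^2$ on $\T^n$. For $|c|\le\epsilon$, the function
\[
G_{p,c}=F-\epsilon\,\frac{p\,\widetilde p}{q^2}+c\,\frac{p^2}{q^2}
\]
is analytic near $\overline{\D^n}$ and satisfies $|G_{p,c}|\le1-(\epsilon-|c|)\,|p/q|^2$ on $\T^n$. In particular, if the targets of a problem are the values of $F$ and $p$ vanishes at the nodes, then $U\subset Z_p$.
\end{lemma}

\begin{proof}
On $\T^n$ we have $p\widetilde p=z^d|p|^2$ and $F=z^d|q|^2/q^2$. So the first two terms add up to $F\,(1-\epsilon|p/q|^2)$, which gives the inequality. If $p$ vanishes at the nodes, then every $G_{p,c}$ is a solution. At a point where $p\ne0$, its value depends on $c$.
\end{proof}

If $m_L>0$, the members of $\Pd$ that depend only on $z_L$ form a space of dimension $\prod_{i\in L}(d_i+1)$, and no non-zero member of it vanishes on $V\cap\D^n$. If there are fewer nodes than this, some non-zero $p$ in the space vanishes at all of them. Lemma \ref{perturb} then shows that $V\cap\D^n\not\subset U$. In view of Lemma \ref{vertex}, Theorem \ref{nodes} is proved. \hfill$\Box$

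\section{Proof of Theorems \ref{main} and \ref{equiv}}

We now drop the standing assumption on $V$. The following test for instability will be used twice.

\begin{lemma}\label{unstable}
Let $G_0$ solve a problem with nodes $\Lambda$, and let $x\in U$. Suppose that for each $\eta\in(0,1)$ there are $g\in H^\infty(\D^n)$ and a constant $C$ such that $g(x)=1$, $g=0$ on $\Lambda$, and
\[
|g|\le\eta+C(1-|G_0|)\quad\text{almost everywhere on }\T^n .
\]
Then the problem is not stable.
\end{lemma}

\begin{proof}
Let $G=(1-\eta t)G_0+tg$, where $0<t\le1/(\eta+C)$ and $\eta t\le 1$. Almost everywhere on $\T^n$,
\[
|G|\le1-(1-\eta t-Ct)(1-|G_0|)\le1,
\]
so $G\in\Sc$. We have $\|G-G_0\|_\Lambda\le\eta t$ and $|G(x)-G_0(x)|\ge(1-\eta)t$. A stability constant $C_x$ would therefore be at least $(1-\eta)/\eta$ for every $\eta$.
\end{proof}

\noindent{\sc Proof of Theorem \ref{equiv}:}
The implication \textbf{i} $\Rightarrow$ \textbf{ii} is Lemma \ref{vertex}. For \textbf{ii} $\Rightarrow$ \textbf{iii}, apply section 5 to each irreducible component and take the union of the sets of nodes.

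Assume \textbf{iii}. Choose $d\ne0$ and $p_1,\dots,p_N\in\Pd$ with $V=Z_{p_1}\cap\dots\cap Z_{p_N}$. Take any $F\in\Rd$, and consider the problem whose targets are the values of $F$ on the set $\Lambda$ from \textbf{iii}. The estimate \eqref{estimate} gives $V\cap\D^n\subset U$, and Lemma \ref{perturb} gives $U\subset Z_{p_i}$ for each $i$. So $U=V\cap\D^n$, and \eqref{estimate} also shows that the problem is stable. The average of $G_{p_1,0},\dots,G_{p_N,0}$ is a continuous solution of modulus less than 1 on $\T^n\setminus V$. This proves \textbf{iv}.

Assume \textbf{iv}, with continuous solution $G_0$, and suppose that \textbf{i} fails. Then $|p(x)|>\|p\|_{V\cap\T^n}$ for some polynomial $p$ and some $x\in V\cap\D^n$. Since $V$ has no isolated points, we may take $x\notin\Lambda$. Let $b$ be a polynomial that equals 1 at $x$ and 0 on $\Lambda$. Given $\eta$, the polynomial $g=b\,(p/p(x))^\nu$ satisfies $|g|<\eta$ on $V\cap\T^n$ for large $\nu$. On the compact set $\T^n\cap\{|g|\ge\eta\}$ the function $1-|G_0|$ has a positive lower bound. So Lemma \ref{unstable} applies and contradicts stability. \hfill$\Box$

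\medskip
\noindent{\sc Proof of Theorem \ref{main}:}
The problem constructed in the proof of \textbf{iii} $\Rightarrow$ \textbf{iv} is stable, has the required targets, and has $U=V\cap\D^n$. If it had a solution of norm less than 1, we could add to that solution a small multiple of any polynomial vanishing on $\Lambda$. This would give $U=\Lambda$, which is impossible because $U$ is infinite. So the problem is extremal. \hfill$\Box$

\section{Proof of Theorem \ref{hyper}}

Write $z=(z',z_n)$. The implication \textbf{c} $\Rightarrow$ \textbf{a} is contained in Theorem \ref{main}.

To prove \textbf{b} $\Rightarrow$ \textbf{c}, suppose that a component $Z_{p_1}$ of $V$ has a vertex $\zeta\notin\T^n$. A point of a hypersurface can be isolated in a fiber only if at least $n-1$ coordinates are fixed. After a permutation, then, $\zeta'\in\T^{n-1}$ and $p_1(\zeta',\cdot)$ is a non-zero polynomial with the zero $\zeta_n\in\D$. By Hurwitz's theorem, $p_1(\tau,\cdot)$ has a zero in $\D$ for all $\tau\in\T^{n-1}$ near $\zeta'$. For almost all of these, $p(\tau,\cdot)\not\equiv0$, which contradicts \textbf{b}. So \textbf{c} follows from Theorem \ref{equiv}.

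It remains to prove \textbf{a} $\Rightarrow$ \textbf{b}. Nothing is known here about the boundary behavior of the solutions. We get around this by localizing with Vitushkin's operator, in the spirit of the proof of Rossi's local maximum modulus principle.

Consider a problem with nodes $\Lambda$ and $U=V\cap\D^n$, and suppose that \textbf{b} fails. We will show that the problem is not stable. Since $U\ne\D^n$, there are distinct solutions $G_1$ and $G_2$. Let
\[
G_0=\tfrac12(G_1+G_2),\qquad h=\tfrac18(G_1-G_2)^2 .
\]
Then $h\not\equiv0$, and the parallelogram law gives
\begin{equation}\label{room}
|h|\le\tfrac12(1-|G_0|^2)\le1-|G_0| .
\end{equation}

After a permutation, there is $\tau\in\T^{n-1}$ such that $p(\tau,\cdot)$ is not identically zero and has a zero in $\D$. This persists under small changes of $\tau$. Since $p$ is square-free, its discriminant in $z_n$ is a non-zero polynomial, so we may assume that the zero is simple. Hence there are $\rho,\kappa\in(0,1)$ such that $V$ contains the graph $z_n=\sigma(z')$ of an analytic function with $|\sigma|\le\kappa$, defined on
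\[
N=N_1\times\dots\times N_{n-1},\qquad N_i=\{w\in\D:|w-\tau_i|<2\rho\}.
\]
On $N\times\D$ write $h=(z_n-\sigma(z'))^eh_1$, where $e\ge0$ and $h_1$ is analytic and not identically zero on the graph. Then
\begin{equation}\label{divide}
|h_1|\le C|h|\qquad\text{where }|z_n|\ge(1+\kappa)/2,
\end{equation}
and the maximum principle in $z_n$ shows that $h_1$ is bounded on $N\times\D$.

Choose smooth functions $0\le\chi_i\le1$ on $\C$, with compact support in $\{|w-\tau_i|<2\rho\}$ and equal to 1 on $\{|w-\tau_i|\le\rho\}$. For $f$ bounded and analytic, with $i$th variable ranging over $N_i$, define
\[
E_if(z)=\frac1\pi\int_{N_i}\frac{f(z_1,\dots,w,\dots,z_n)}{z_i-w}\,\frac{\partial\chi_i}{\partial\bar w}\,dA(w),\qquad T_if=\chi_i(z_i)f-E_if ,
\]
where $\chi_if$ is extended by zero. Since $\partial E_if/\partial\bar z_i=f\,\partial\chi_i/\partial\bar z_i$, the function $T_if$ is bounded and analytic, with $i$th variable now ranging over all of $\D$. Moreover, $|E_if|$ is at most a constant times the supremum of $|f|$ over the points with $|z_i-\tau_i|\ge\rho$.

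Let
\[
Q(z)=\prod_{i<n}\frac{1+\bar\tau_iz_i}{2},\qquad\chi(z)=\prod_{i<n}\chi_i(z_i),\qquad g_\nu=T_1\cdots T_{n-1}(Q^\nu h_1).
\]
Then $g_\nu\in H^\infty(\D^n)$. There is $\theta<1$ such that $|Q|\le\theta$ at each point of $\D^n$ with $|z_i-\tau_i|\ge\rho$ for some $i<n$. Expand the product of the operators $\chi_i-E_i$, which act on different variables. Every term but one contains some $E_i$, and so
\begin{equation}\label{local}
|g_\nu-\chi Q^\nu h_1|\le C\theta^\nu\qquad\text{on }\D^n .
\end{equation}

The conditions $\chi=1$ and $|Q|>\theta$ hold on the part of the graph where $z'$ is close to $\tau$. So we can choose a point $x\notin\Lambda$ on the graph at which they hold and $h_1(x)\ne0$. Note that $x\in U$. By \eqref{local}, $g_\nu(x)\neq0$ for large $\nu$, and $\theta^\nu/|g_\nu(x)|\to0$.

Let $b$ be a polynomial that equals 1 at $x$ and 0 on $\Lambda$, and let $g=b\,g_\nu/g_\nu(x)$. Where $|z_n|\ge(1+\kappa)/2$, the inequalities \eqref{room}, \eqref{divide} and \eqref{local} give
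\[
|g|\le\frac{C}{|g_\nu(x)|}\big(\theta^\nu+1-|G_0|\big),
\]
with $C$ independent of $\nu$. The same inequality holds for the radial limits on $\T^n$. Given $\eta$, choose $\nu$ so that $C\theta^\nu/|g_\nu(x)|\le\eta$. Lemma \ref{unstable} now shows that the problem is not stable. \hfill$\Box$

\section{Two hypersurfaces}

For $n\ge3$, let $e_j$ be the $j$th elementary symmetric polynomial and let $p=e_1-e_{n-1}$. When $n=3$, $Z_p\cap\D^3$ is a Roman surface of \cite{KM}. The polynomial $p$ has degree 1 in each variable, so any factors would involve disjoint sets of variables. Since $p(0)=0$ and the linear part of $p$ involves every variable, $p$ is irreducible.

With $d=(1,\dots,1)$ we have $\widetilde p=-p$. Giving unimodular values to $n-1$ of the variables therefore leaves a polynomial $A+Bz_j$ with $|A|=|B|$, and condition \textbf{b} of Theorem \ref{hyper} holds. By Theorem \ref{main}, the values of $z_1\cdots z_n$ at finitely many points define a stable problem with $U=Z_p\cap\D^n$. The same reasoning applies to every irreducible $p\in\mathcal P_{(1,\dots,1)}$ that has a zero in $\D^n$ and is a constant multiple of $\widetilde p$.

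Our second example shows that stability cannot be omitted from Theorems \ref{hyper} and \ref{equiv}. Let $V=Z_p\subset\C^3$, where
\[
p=z_1(z_2^2+z_3^2)-2z_2(z_1^2+z_3^2).
\]
Eisenstein's criterion, applied to $p$ as a polynomial in $z_3$ and to the prime $z_1$, shows that $p$ is irreducible. The polynomial $p(1,z_2,1)$ has the zero $2-\sqrt3\in\D$. So $V$ is not Shilov inner, and $V\cap\D^3$ is not the set of uniqueness of any stable problem.

It is nevertheless a set of uniqueness. The set $X=V\cap\T^3$ contains every point $(e^{i\alpha},e^{i\beta},1)$ with $\cos\beta=2\cos\alpha$. These are infinitely many points of the irreducible projective curve defined by $p$, so a homogeneous polynomial that vanishes on $X$ vanishes on $V$. Let $F=z_1^2z_2^2z_3^2$. Choose finitely many points $\tau\in X$ at whose common zeros no information is lost in degree 6: a homogeneous polynomial of degree 6 that vanishes at these points vanishes on $X$. Place seven nodes on each of the discs $\{\lambda\tau:\lambda\in\D\}$, with the values of $F$ as targets.

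Let $G=\sum_jG_j$ be the homogeneous expansion of a solution. By Pick's theorem on $\D$, we have $G(\lambda\tau)=\lambda^6F(\tau)$ for the chosen points $\tau$. Hence $G_6=F$ on $X$. For every $\tau\in X$, the function $\lambda\mapsto G(\lambda\tau)$ is then bounded by 1 and has a unimodular Taylor coefficient, so its other coefficients vanish. Thus each homogeneous part of $G-F$ vanishes on $X$, and hence on $V$. This gives $V\cap\D^3\subset U$. Since $p\in\mathcal P_{(2,2,2)}$, Lemma \ref{perturb} gives $U=V\cap\D^3$.

\end{document}
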